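\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Approaching Capacity at All Rates\\
with Iterative Hard-Decision Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jian, Pfister, and Narayanan proved that iterative hard-decision decoding
(HDD) can approach the capacity of the binary symmetric channel as the code
rate tends to one. We remove the restriction on the rate. For every crossover
probability $p$, we construct bounded-degree ensembles that achieve capacity
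under Gallager's algorithm B, followed by bit flipping on an outer code of
rate close to one. The block error probability is exponentially small. These
codes are nonlinear, and we prove that standard low-density parity-check
(LDPC) ensembles with one-bit extrinsic messages cannot achieve capacity at
any fixed $p$. As $p\to0$, the smallest gap to capacity of such LDPC
ensembles lies between $0.72p$ and $2.19p$. In contrast, the
spatially-coupled BCH ensemble of Jian \emph{et al.} has a gap of order at
least $p\log\log\log(1/p)$, however its parameters are chosen.
\end{abstract}

\section{Introduction}

Shannon's coding theorem \cite{Shannon} gives the rates at which reliable
communication is possible, but not how simple the decoder can be. For codes
on sparse graphs, belief propagation is now known to suffice: it achieves
capacity with spatially-coupled low-density parity-check (LDPC) codes
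\cite{KRU}, and at fixed degrees with spatially-coupled MacKay--Neal codes
\cite{Kasai}. Its messages are real numbers. Here we ask what can be achieved
on the binary symmetric channel (BSC) when every message is one bit.

The classical decoder of this kind is Gallager's algorithm B \cite{Gallager},
in which check nodes add modulo two and variable nodes compare a count with a
threshold. Luby \emph{et al.} \cite{LMSS} improved its performance with
irregular graphs, and optimal one-bit rules were studied in \cite{AK,LPK}.
The degree distributions optimized numerically in \cite{LPK} leave a gap to
capacity, which was seen there to shrink as the rate grows.

Jian, Pfister, and Narayanan \cite{JPN} proved a capacity theorem for
iterative hard-decision decoding (HDD). They used spatially-coupled
generalized LDPC (GLDPC) codes with BCH components, and showed that the ratio
of the Shannon redundancy to the redundancy of the code can be brought
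arbitrarily close to one. Their theorem requires the crossover probability to
tend to zero, and hence the rate to tend to one. The analysis has since been
extended to deterministic constructions and to other families of coupled
codes \cite{Hager,ZTK}. At fixed rates, concatenated codes \cite{Forney} and
expander codes \cite{BZ} achieve capacity while exchanging hard decisions.
They do so through maximum-likelihood decoding of a component code that is
itself close to capacity.

In this paper, we show that algorithm B achieves the capacity of every BSC
when it is run on a suitable random graph and a small fraction of residual
errors is removed by bit flipping. Neither spatial coupling nor any component
decoder stronger than a parity check is used. The codes are nonlinear because
the information is carried by a sparse vector. We also determine the order of
the smallest gap to capacity of linear LDPC ensembles with one-bit messages
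at high rates, and prove that the ensemble of \cite{JPN} cannot attain this
order. We are not aware of earlier proofs of these statements.

Our construction borrows several ideas. Transmitting parities of a sparse
vector is due to MacKay and Neal \cite{MacKay}. The division into sections,
successive thresholding, and the use of an outer code follow the sparse
superposition codes of Joseph and Barron \cite{JB} for the Gaussian channel.
Their scheme is the closest to ours, and our variable degrees play the role
of their power allocation. It uses dense real matrices and real-valued
statistics, as does the extension to other channels in \cite{BDM}. Modulo-two
superposition goes back to Cover \cite{Cover}, and each of our layers is
detected by the test that Verd\'u used for capacity per unit cost
\cite{Verdu}. Related threshold rules appear in group testing \cite{CO}. Our
converse for LDPC ensembles is an area argument in the spirit of \cite{AKtB}.

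\section{Ensembles and Decoding Algorithms}

Let $h$ be the binary entropy function in bits, let $H=h\ln2$, and let
$C(p)=1-h(p)$. For $q\in(0,\frac12]$, put
\[
J(q)\triangleq H'(q)=\ln\frac{1-q}{q},\qquad D(q)\triangleq(1-2q)J(q).
\]
The function $D$ is strictly decreasing. It equals the divergence of a
Bernoulli$(1-q)$ law from a Bernoulli$(q)$ law.

\subsection{Ensembles}

Let $\lambda=(\lambda_m)_{m\ge1}$ and $\rho=(\rho_j)_{j\ge1}$ be finitely
supported probability vectors. A $(\lambda,\rho)$ graph has $K$ variable
nodes and $M$ check nodes, whose sockets are matched uniformly at random. A
fraction $\lambda_m$ of the edges meet variable nodes of degree $m+1$, and a
fraction $\rho_j$ meet check nodes of degree $j+1$. Thus, $m$ and $j$ count
the \emph{other} edges at a node, and
\begin{equation}
\alpha\triangleq\frac MK=\frac{\sum_j\rho_j/(j+1)}{\sum_m\lambda_m/(m+1)}.
\label{eq:alpha}
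\end{equation}
Let $\bm A$ be the $M\times K$ matrix of edge multiplicities modulo two. The
size of the graph tends to infinity along values for which all the required
counts are integers.

\begin{defn}
The $(\lambda,\rho)$ \emph{LDPC ensemble} consists of the codes
$\{\bm c:\bm A\bm c=\bm0\}$. Its design rate is $R=1-\alpha$.
\end{defn}

\begin{defn}
In the $(\lambda,\rho,b)$ \emph{sparse-input ensemble}, the variable nodes of
each degree are divided into sections of size $2^b$. The message is encoded
by an outer LDPC code of length $b2^{-b}K$ and rate $R_{\rm out}$. Each block
of $b$ outer bits selects one node from its section. If $\bm s$ is the
indicator vector of the selected nodes, then the transmitted word is
$\bm A\bm s\in\{0,1\}^M$. The rate is
\begin{equation}
R=R_{\rm out}\,b2^{-b}/\alpha.\label{eq:rate}
\end{equation}
\end{defn}

The outer code is supplied by the following result, which is obtained from
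random regular graphs.

\begin{fact}[Sipser and Spielman \cite{SS}]\label{fact:SS}
For every $\delta\in(0,1)$, there is a $\gamma>0$ with the following
property. For all large lengths divisible by a fixed integer, there is an
LDPC code with bounded degrees and rate at least $1-\delta$ for which
sequential bit flipping corrects every error pattern of relative weight at
most $\gamma$ in linear time.
\end{fact}

In both ensembles, the receiver has to recover a vector $\bm s$ with a
density $f$ of ones from
\[
\bm y=\bm A\bm s\oplus\bm z,
\]
where $\bm z$ has independent Bernoulli$(\sigma)$ entries. For a sparse-input
code on the BSC$(p)$, we have $(f,\sigma)=(2^{-b},p)$. For an LDPC code,
$\bm s$ is the channel error, $\bm y$ is the syndrome, and
$(f,\sigma)=(p,0)$.

\subsection{Iterative HDD with One-Bit Messages}

\begin{defn}\label{def:decoder}
A \emph{one-bit decoder} starts with all variable-to-check messages equal to
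$0$. In each iteration, check node $a$ sends along each edge the modulo-two
sum of $y_a$ and its other incoming messages. A variable node of degree $m+1$
then sends one bit along each edge. This bit is a function of the iteration
number, the $m$ other incoming messages, and the degrees of the checks that
sent them. The estimate of $s_i$ is the message leaving node $i$ on its first
socket.
\end{defn}

In \emph{algorithm B}, the variable node sends $1$ if and only if at least
$\tau$ of the $m$ messages equal $1$. The integer $\tau$ is fixed in advance
for each degree and iteration, and $\tau=m+1$ forces the output $0$. For an
LDPC code, one obtains the usual description of this algorithm by adding each
received bit to the messages at its node.

In the \emph{weighted rule}, a node receiving $\mu_1,\dots,\mu_m$ from checks
of degrees $j_1+1,\dots,j_m+1$ sends $1$ if and only if
\begin{equation}
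\sum_{i=1}^m(2\mu_i-1)w_{j_i}>\theta,\qquad
\theta\triangleq\ln\frac{1-f}{f}.\label{eq:weighted}
\end{equation}
The weights $w_j$ are fixed in advance for each iteration (cf.~\cite{LPK}).

For a sparse-input code, each section finally reports the position of its
first estimated $1$, or a default position if there is none. The outer code
is then decoded by bit flipping.

\section{Summary of Main Results}

We say that an LDPC or GLDPC ensemble \emph{succeeds at $p$} if its density
evolution (DE) on the BSC$(p)$ converges to zero error. For a sparse-input
ensemble, we require the block error probability to vanish. Following
\cite{JPN}, an ensemble of rate $R$ that succeeds at $p$ is
\emph{$\epsilon$-redundancy achieving} if $h(p)/(1-R)\ge1-\epsilon$. The main
theorem of \cite{JPN} provides such an ensemble at a value of $p$ that tends
to zero with $\epsilon$. Our main result provides one at every $p$.

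\begin{thm}\label{thm:main}
Let $p\in(0,\frac12)$ and $\epsilon\in(0,1)$, and put
$\delta=\epsilon/(4+3D(p))$. There is a check-regular sparse-input ensemble
of rate
\[
R\ge C(p)-\epsilon
\]
with the following property. Decode it by
$T=\lceil\delta^{-1}\ln(1/\delta)\rceil$ iterations of algorithm B with
suitable thresholds, followed by bit flipping on the outer code. Then there
is a $c>0$ such that, for all large $M$, every message, and every $p'\le p$,
the ensemble-average block error probability on the BSC$(p')$ is at most
$e^{-cM}$. The degrees do not depend on $M$, and decoding takes $O(M)$
operations.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:mainproof}.
\end{IEEEproof}

Replacing $\epsilon$ by $\epsilon h(p)$ makes this ensemble
$\epsilon$-redundancy achieving.

Our second result concerns linear codes. Let $\Delta(p)$ be the infimum of
$C(p)-R$ over all LDPC ensembles that succeed at $p$ under some one-bit
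decoder.

\begin{thm}\label{thm:linear}
For every $p\in(0,\frac12)$, we have $\Delta(p)>0$. As $p\to0$,
\[
\left(\frac1{2\ln2}-o(1)\right)p\;\le\;\Delta(p)\;\le\;
\left(\frac{7\zeta(3)}{8\ln^22}+o(1)\right)p .
\]
The two constants are $0.721\ldots$ and $2.189\ldots$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:linearproof}.
\end{IEEEproof}

The third result shows that the ensemble of \cite{JPN}, which is recalled in
Section~\ref{sec:bch}, cannot match either theorem. It applies to binary
linear $(n,k)$ component codes with
\begin{equation}
d_{\min}\ge2t+1,\qquad n-k\ge t\log_2(n+1),\label{eq:bchparam}
\end{equation}
where $t\ge1$ is the decoding radius. These include the
$(2^\nu-1,2^\nu-1-\nu t)$ BCH codes used in \cite{JPN} and their even-weight
subcodes.

\begin{thm}\label{thm:bch}
There is an absolute constant $p_0>0$ such that the following holds. If a
spatially-coupled GLDPC ensemble satisfying \eqref{eq:bchparam} succeeds at
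$p<p_0$ under the iterative HDD of \cite{JPN}, then its design rate obeys
\[
C(p)-R\ge p\left(\log_2\ln\ln\frac1p-4\right).
\]
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:bch}.
\end{IEEEproof}

\begin{rem}
Theorem~\ref{thm:main} uses a different ensemble from \cite{JPN}. By
Theorems~\ref{thm:linear} and~\ref{thm:bch}, neither that ensemble nor the
standard LDPC ensembles can reach capacity at all rates with these decoders.
The price is a large graph: $b\to\infty$ as $\epsilon\to0$, and there are
about $R2^b/b$ variable nodes per channel use. We make no claim of a
complexity advantage over soft decoding.
\end{rem}

The proofs are arranged as follows. Section~\ref{sec:de} sets up DE.
Section~\ref{sec:layers} constructs degree distributions that algorithm B
decodes one layer at a time. Section~\ref{sec:bounds} bounds the redundancy
of LDPC ensembles from both sides. These results are combined in
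Section~\ref{sec:capacity}, and Section~\ref{sec:bch} treats BCH components.

\section{Density Evolution}\label{sec:de}

\subsection{Algorithm B}

DE evaluates the decoder on the computation tree, with independent
Bernoulli$(f)$ values at the variable nodes. A message to or from node $i$ is
\emph{wrong} if it differs from $s_i$. Let $x^{(\ell)}$ be the probability
that the variable-to-check message on a random edge is wrong in iteration
$\ell$, so that $x^{(0)}=f$.

The error in a check message is the modulo-two sum of the noise bit and the
errors in the other incoming messages. It is therefore independent of the
value of the receiving node. At a check of degree $j+1$ whose inputs have
error probability $x$, it has probability
\begin{equation}
q_j(x)=\frac{1-(1-2\sigma)(1-2x)^j}{2}.\label{eq:q}
\end{equation}
If all checks have degree $n$, algorithm B gives
$x^{(\ell)}=\sum_m\lambda_mE_{m,\tau}(q_{n-1}(x^{(\ell-1)}))$. Here $\tau$
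depends on $m$ and $\ell$, and
\begin{equation}
E_{m,\tau}(q)=f\Pr\big(\Bi(m,q)\ge m-\tau+1\big)
+(1-f)\Pr\big(\Bi(m,q)\ge\tau\big),\label{eq:E}
\end{equation}
where $\Bi$ denotes a binomial random variable.

The entries of $\bm s$ in a sparse-input code are not independent. The next
lemma shows that DE still applies.

\begin{lem}\label{lem:conc}
Fix $(\lambda,\rho)$, a one-bit decoder, and a number of iterations. Suppose
that, under DE, the last messages leaving the nodes of each degree have error
probability at most $e_0$. Let $\bm s$ have exactly a fraction $f$ of ones
among the nodes of each degree, and let $Z$ be the number of wrong estimates.
For every $e_1>e_0$, there is a $c>0$, independent of $\bm s$ and $\sigma$,
such that $\Pr(Z>e_1K)\le e^{-cM}$ for large $M$.
\end{lem}
\begin{IEEEproof}
We use the argument of \cite{LMSS,RU}. An estimate depends on a neighborhood
of bounded size. Exploring this neighborhood samples a bounded number of
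sockets without replacement, and a fraction $f$ of the variable sockets of
each degree belong to nodes with value $1$. Hence the labeled neighborhood of
a uniformly chosen node is within total variation $O(1/K)$ of the DE tree,
and $\mathbb E Z\le e_0K+O(1)$. Changing one noise bit, or exchanging the
endpoints of two edges, changes $Z$ by a bounded amount. Azuma's inequality
for the martingale that exposes the edges and then the noise completes the
proof.
\end{IEEEproof}

\subsection{The Best One-Bit Decoder for an LDPC Ensemble}

Take $(f,\sigma)=(p,0)$. An \emph{observation at level $x$} of a bit consists
of an index $j$ drawn from $\rho$ and the output of a BSC$(q_j(x))$ applied
to the bit. Let $P_m(x)$ be the smallest error probability in estimating a
Bernoulli$(p)$ bit from $m$ independent observations at level $x$. Define
\[
\Phi(x)\triangleq\sum_m\lambda_mP_m(x).
\]
Raising $x$ within $[0,\frac12]$ degrades the observations. Thus, $P_m$ and
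$\Phi$ are continuous and nondecreasing there, with $\Phi(0)=0$ and
$\Phi(\frac12)=p$.

\begin{lem}\label{lem:best}
An LDPC ensemble succeeds at $p$ under some one-bit decoder if and only if
$\Phi(x)<x$ for all $x\in(0,p]$. In that case, it succeeds under the weighted
rule.
\end{lem}
\begin{IEEEproof}
With $w_j=J(q_j(x^{(\ell-1)}))$, the rule \eqref{eq:weighted} is the maximum
a posteriori (MAP) test, so $x^{(\ell)}=\Phi(x^{(\ell-1)})$. If $\Phi(x)<x$
on $(0,p]$, these iterates decrease to a fixed point, which must be $0$.

Conversely, let $\Phi(x^*)\ge x^*$ for some $x^*\in(0,p]$. Observations at
levels $x$ and $1-x$ differ only by a known complementation. Neither a
decision rule nor its complement can beat the MAP test. By induction, every
one-bit decoder has $x^{(\ell)}\in[x^*,1-x^*]$ for all $\ell$.
\end{IEEEproof}

\section{Layered Degree Distributions}\label{sec:layers}

When $f$ is small, a variable node becomes reliable once it has slightly more
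than $\ln(1/f)/D(q)$ inputs of error probability $q$. The following lemma
makes this precise.

\begin{lem}\label{lem:node}
Fix $r\in(0,\frac12)$ and $\delta,\xi>0$, and let
$m=\lceil(1+\delta)\ln(1/f)/D(r)\rceil$. For all sufficiently small $f$,
there is an integer $\tau\in(m/2,m]$ such that
\[
E_{m,\tau}(q)\le\xi f\,\frac qr\qquad\text{for all }q\in[0,r].
\]
\end{lem}
\begin{IEEEproof}
The binary divergence $d(a\|r)$, in nats, is continuous in $a$ and equals
$D(r)$ at $a=1-r$. Choose $a\in(\frac12,1-r)$ with
$(1+\delta)d(a\|r)\ge(1+\delta/2)D(r)$, and let $\tau=\lceil am\rceil$. The
Chernoff bound gives
\[
\Pr(\Bi(m,r)\ge\tau)\le e^{-md(a\|r)}\le f^{1+\delta/2}.
\]
Also, $m-\tau+1\ge(1-a)m$ and $1-a>r$. By the law of large numbers, the first
probability in \eqref{eq:E} at $q=r$ tends to zero as $f\to0$. Hence
$E_{m,\tau}(r)\le\xi f$ for small $f$.

Both probabilities in \eqref{eq:E} have the form $\Pr(\Bi(m,q)\ge i)$ with
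$i\ge(1-a)m$. The derivative of this function is a positive multiple of
$q^{i-1}(1-q)^{m-i}$, which increases for $q\le(i-1)/(m-1)$. For large $m$,
this range contains $[0,r]$. Thus, $E_{m,\tau}$ is convex on $[0,r]$, and the
claim follows from $E_{m,\tau}(0)=0$.
\end{IEEEproof}

\begin{defn}\label{def:layers}
Fix $\sigma\in[0,\frac12)$ and $\delta\in(0,\frac12]$. Let
$T=\lceil\delta^{-1}\ln(1/\delta)\rceil$ and
\[
r_k\triangleq\frac{1-(1-2\sigma)e^{-2k\delta}}{2}.
\]
In the \emph{layered} degree distribution for density $f$, every check has
degree $n=\lceil T\delta/f\rceil$. For $k=1,\dots,T$, a fraction $1/T$ of the
edges meet variable nodes of degree $m_k+1$, where
\[
m_k=\left\lceil\frac{(1+\delta)\ln(1/f)}{D(r_{k+1})}\right\rceil .
\]
These nodes form \emph{layer $k$}. The $m_k$ are distinct when $f$ is small.
\end{defn}

On average, a check has about $\delta$ neighbors with value $1$ in each
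layer. While $k$ layers remain undecoded, its messages therefore have error
probability close to $r_k$. This is small enough to decode layer $k$.

\begin{lem}\label{lem:layers}
Fix $\sigma$, $\delta$, and $\xi\in(0,\frac1{2T}]$. For all sufficiently
small $f$, there are thresholds for algorithm B with the following
properties.
\begin{enumerate}
\item For every noise level $\sigma'\le\sigma$, the messages leaving each
layer in iteration $T$ have error probability at most $\xi f$.
\item If $\sigma=0$ and $\xi\le r_2/(2T\delta)$, then $x^{(\ell)}\to0$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Assume that $f\le1/(8T+8)$, and write $q(x)$ for \eqref{eq:q} with $j=n-1$
and noise level $\sigma'$. We first show that, for $0\le k\le T$,
\begin{equation}
x\le f\left(\frac kT+\xi\right)\quad\Longrightarrow\quad q(x)\le r_{k+1}.
\label{eq:step}
\end{equation}
The hypothesis gives $(n-1)x\le\delta(k+\frac12)$. It also gives $x\le2f$,
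and so $1-2x\ge(k+\frac12)/(k+1)$. Therefore,
\[
(1-2x)^{n-1}\ge\exp\left(-\frac{2(n-1)x}{1-2x}\right)\ge e^{-2\delta(k+1)},
\]
which proves \eqref{eq:step}.

Let $\tau_k$ be given by Lemma~\ref{lem:node} with $r=r_{k+1}$. In iteration
$\ell$, the layers $k>T-\ell$ use the thresholds $\tau_k$, and the other
layers send $0$. We claim that
\[
x^{(\ell)}\le f\left(\frac{T-\ell}{T}+\xi\right),\qquad0\le\ell\le T.
\]
This holds for $\ell=0$. If it holds for $\ell-1$, then \eqref{eq:step} gives
$q(x^{(\ell-1)})\le r_{T-\ell+2}\le r_{k+1}$ for every $k>T-\ell$. By
Lemma~\ref{lem:node}, these layers have error probability at most $\xi f$.
The other $T-\ell$ layers have error probability $f$. This proves the claim,
and the step $\ell=T$ proves the first part.

For the second part, let $\ell\ge T$ and suppose that $x^{(\ell)}\le\xi f$.
Then $q(x^{(\ell)})\le r_1$ by \eqref{eq:step}. Since $\sigma=0$, we also
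have $q(x)\le(n-1)x\le T\delta x/f$. Lemma~\ref{lem:node} now gives
$x^{(\ell+1)}\le\xi T\delta x^{(\ell)}/r_2\le x^{(\ell)}/2$.
\end{IEEEproof}

The rates of the layers add up to a telescoping sum of entropies.

\begin{lem}\label{lem:layerrate}
The layered degree distribution satisfies
\[
\lim_{f\to0}\frac{f\log_2(1/f)}{\alpha}\ge
\frac{1-\delta^4-h(r_2)}{1+\delta}.
\]
\end{lem}
\begin{IEEEproof}
By \eqref{eq:alpha}, $1/\alpha=(n/T)\sum_k1/(m_k+1)$. The limit therefore
equals
\[
\frac{1}{(1+\delta)\ln2}\sum_{k=1}^T\delta D(r_{k+1}).
\]
Regard $k$ as a real variable in the definition of $r_k$. Then
\begin{equation}
\frac{\mathrm d}{\mathrm dk}H(r_k)=\delta(1-2r_k)J(r_k)=\delta D(r_k),
\label{eq:telescope}
\end{equation}
and the right side decreases with $k$. Hence
$\delta D(r_{k+1})\ge H(r_{k+2})-H(r_{k+1})$, and the sum is at least
$H(r_{T+2})-H(r_2)$. Finally, $h(q)\ge4q(1-q)$ implies that
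$1-h(r_{T+2})\le e^{-4T\delta}\le\delta^4$.
\end{IEEEproof}

\section{Bounds on the Redundancy of LDPC Ensembles}\label{sec:bounds}

Throughout this section, $(f,\sigma)=(p,0)$ and $\theta=J(p)$.

\subsection{An Achievable Redundancy}

Define
\begin{align}
\psi(\omega)&\triangleq\int_0^\infty
\left(1-\frac{\cos\omega y}{\cosh(y/2)}\right)\frac{\dd y}{2\sinh y},
\label{eq:psi}\\
S(p)&\triangleq\frac{\sqrt{p(1-p)}}{2\pi}\int_{-\infty}^\infty
\frac{e^{i\omega\theta}\dd\omega}{(\frac14+\omega^2)\,\psi(\omega)}.
\label{eq:S}
\end{align}
We show that any redundancy above $S(p)$ is achievable by taking both
$\lambda$ and $\rho$ nearly uniform on long intervals. With this choice,
$\Phi$ is bounded by a nearly linear function over most of its range.

\begin{lem}\label{lem:upper}
For every $p\in(0,\frac12)$, we have $h(p)+\Delta(p)\le S(p)$.
\end{lem}
\begin{IEEEproof}
We begin with a formula for $P_m$. For $a,a'>0$,
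\[
\min\{a,a'\}=\sqrt{aa'}\,e^{-|\ln(a/a')|/2}
=\frac{\sqrt{aa'}}{2\pi}\int_{-\infty}^\infty
\frac{(a/a')^{i\omega}}{\frac14+\omega^2}\dd\omega .
\]
Apply this to the two joint probabilities of the bit and an outcome of the
$m$ observations, and sum over the outcomes. With
$g_\omega(q)\triangleq1-2\sqrt{q(1-q)}\cos(\omega J(q))$ and
$\chi(\omega)\triangleq1-\sum_j\rho_jg_\omega(q_j(x))$, we obtain
\begin{equation}
P_m(x)=\frac{\sqrt{p(1-p)}}{2\pi}\int_{-\infty}^\infty
\frac{e^{i\omega\theta}\chi(\omega)^m}{\frac14+\omega^2}\dd\omega .
\label{eq:fourier}
\end{equation}
Put $\beta\triangleq\chi(0)$. Since $|\chi(\omega)|\le\beta$, we have
$P_m(x)\le\beta^m$.

Next, let $\psi_{x,B}(\omega)\triangleq x\sum_{j=1}^Bg_\omega(q_j(x))$, and
let $S_{x,B}$ be \eqref{eq:S} with $\psi_{x,B}$ in place of $\psi$. We have
$q_j(x)=(1-e^{-2j\tilde x})/2$, where $\tilde x=-\frac12\ln(1-2x)\sim x$ as
$x\to0$. The function $u\mapsto g_\omega((1-e^{-2u})/2)$ is bounded and
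continuous, and it decays exponentially. Hence, as $x\to0$ and $Bx\to\infty$,
the Riemann sums converge:
\[
\psi_{x,B}(\omega)\to
\int_0^\infty g_\omega\!\left(\frac{1-e^{-2u}}2\right)\dd u=\psi(\omega).
\]
The last equality uses the substitution $e^{-2u}=\tanh(y/2)$. Because
$\psi_{x,B}(\omega)\ge\psi_{x,B}(0)\to\psi(0)>0$, dominated convergence gives
$S_{x,B}\to S(p)$. Summing \eqref{eq:fourier} over $m\ge0$, with $\rho$
uniform on $\{1,\dots,B\}$, shows that $S_{x,B}\ge0$.

Fix $\alpha_0>S(p)$. Choose $x_1\in(0,\min\{p,\frac14\})$ and $u_1\ge1$ such
that $S_{x,B}<\alpha_0$ whenever $u_1/B\le x\le x_1$. For integers $\Gamma$
and $m_0\ge2$ chosen below, and for $B>u_1/x_1$, set $B'=B+\Gamma$,
$W=\lceil\alpha_0B'\rceil$, and
\[
\rho_1=\frac{1+\Gamma}{B'},\qquad
\rho_j=\frac1{B'}\quad(2\le j\le B),\qquad
\lambda_m=\frac1W\quad(m_0\le m<m_0+W).
\]
We verify $\Phi(x)<x$ on three intervals.

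\emph{Case $u_1/B\le x\le x_1$.} Discard each observation with $j=1$
independently with probability $\Gamma/(1+\Gamma)$. This cannot decrease
$P_m$. A discarded observation acts as a BSC$(\frac12)$, and
$g_\omega(\frac12)=0$. Thus, $\chi$ in \eqref{eq:fourier} becomes
$1-\psi_{x,B}/(B'x)$. Summing the geometric series over all $m\ge0$ gives
\[
\Phi(x)\le\frac{B'x}{W}S_{x,B}<x.
\]

\emph{Case $x_1\le x\le p$.} Since $q_1(x)=x\le p$, we have
$1-\beta\ge(\Gamma/B')(1-2\sqrt{p(1-p)})$. Therefore,
\[
\Phi(x)\le\frac1{W(1-\beta)}\le
\frac{1}{\alpha_0\Gamma\,(1-2\sqrt{p(1-p)})}.
\]
We choose $\Gamma$ so that the right side is less than $x_1$.

\emph{Case $0<x\le u_1/B$.} For $j\le B$, we have
$(1-2x)^j\ge e^{-4u_1}$ and $q_j(x)\le Bx$. These give
$\beta\le\beta_0\triangleq\sqrt{1-e^{-8u_1}}$ and $\beta^2\le4Bx$. Therefore,
\[
\Phi(x)\le\frac{\beta^{m_0}}{W(1-\beta)}\le
\frac{4\beta_0^{m_0-2}}{\alpha_0(1-\beta_0)}\,x .
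\]
We choose $m_0$ so that the coefficient of $x$ is less than $1$.

By Lemma~\ref{lem:best}, the ensemble succeeds at $p$. Neither $\Gamma$ nor
$m_0$ depends on $B$, so \eqref{eq:alpha} gives
\[
\alpha=\frac{W}{B'}\cdot\frac{\ln B+O(1)}{\ln W+O(1)}\to\alpha_0
\qquad(B\to\infty).
\]
Since $C(p)-R=\alpha-h(p)$ and $\alpha_0>S(p)$ was arbitrary, the lemma
follows.
\end{IEEEproof}

\begin{lem}\label{lem:S}
As $p\to0$, we have $S(p)=h(p)+\dfrac{7\zeta(3)}{8\ln^22}\,p+o(p)$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:S}.
\end{IEEEproof}

\subsection{A Lower Bound on the Redundancy}

To detect the cost of hard decisions, we apply an area argument to a function
that is larger than the entropy:
\[
F(v)\triangleq H(v)+\tfrac12v(1-v).
\]
Let $F_q(v)$ be the expected value of $F$ at the posterior probability of a
Bernoulli$(v)$ bit observed through a BSC$(q)$.

\begin{lem}\label{lem:onestep}
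For $v\in[0,1]$ and $0<q\le q'\le\frac12$,
\[
F_{q'}(v)-F_q(v)\le\min\{v,1-v\}\,\big(D(q)-D(q')\big).
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:onestep}.
\end{IEEEproof}

\begin{lem}\label{lem:lower}
Suppose that an LDPC ensemble succeeds at $p$ under a one-bit decoder, and
let $\tilde\rho_j$ be the fraction of its checks that have degree $j+1$. Then
\begin{align}
h(p)+\frac{p(1-p)}{2\ln2}&\le
\alpha\sum_j\tilde\rho_j\left(1+\frac1j\right)h(q_j(p)),\label{eq:area}\\
h(p)&\le\alpha\sum_j\tilde\rho_j\,h(q_{j+1}(p)).\label{eq:gallager}
\end{align}
\end{lem}
\begin{IEEEproof}
Let $\bar d$ be the average variable degree, and let
$\bar D(x)=\sum_j\rho_jD(q_j(x))$. A uniformly chosen variable node has
degree $m+1$ with probability $\bar d\lambda_m/(m+1)$. Give this node $m+1$
observations at level $x$, and let $G(x)$ be the expected value of $F$ at its
posterior probability. Then $G(\frac12)=F(p)$, and $G(x)\to0$ as $x\to0$.

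Let $0<x<x'\le\frac12$, and lower the levels of the observations from $x'$ to
$x$ one at a time. At each step, let $v$ be the posterior given the other $m$
observations. It is independent of the index $j$ of the observation being
changed, and $\mathbb E\min\{v,1-v\}\le P_m(x')$. Applying
Lemma~\ref{lem:onestep} at each of the $m+1$ steps and averaging over $m$
gives
\begin{equation}
G(x')-G(x)\le\bar d\,\Phi(x')\big(\bar D(x)-\bar D(x')\big).\label{eq:G}
\end{equation}
Use \eqref{eq:G} once on $[p,\frac12]$, where $\Phi(\frac12)=p$ and
$\bar D(\frac12)=0$. Then use it on the cells of a partition of $[x,p]$,
where $\Phi(x')\le x'$ by Lemma~\ref{lem:best}. Refining the partition and
integrating by parts, we find that
\[
F(p)-G(x)\le\bar d\left(p\bar D(p)-\int_x^py\bar D'(y)\dd y\right)
=\bar d\left(x\bar D(x)+\int_x^p\bar D(y)\dd y\right).
\]
As $x\to0$, we have $x\bar D(x)=O(x\ln(1/x))\to0$. Also,
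\[
\frac{\mathrm d}{\mathrm dy}H(q_j(y))=\frac{jD(q_j(y))}{1-2y}\ge jD(q_j(y)).
\]
It follows that $F(p)\le\bar d\sum_j\rho_jH(q_j(p))/j$. Counting edges gives
$\bar d\rho_j=\alpha(j+1)\tilde\rho_j$, and this proves \eqref{eq:area}.

Inequality \eqref{eq:gallager} is Gallager's entropy bound \cite{Gallager}.
For a fixed graph, a syndrome bit of degree $j+1$ has entropy at most
$h(q_{j+1}(p))$. The estimates are functions of the syndrome. If their
average error probability is $P_{\rm b}$, then Fano's inequality gives
\[
Kh(p)\le M\sum_j\tilde\rho_jh(q_{j+1}(p))+Kh(P_{\rm b}).
\]
Since the ensemble succeeds, $P_{\rm b}$ can be made arbitrarily small.
\end{IEEEproof}

\section{Approaching Capacity}\label{sec:capacity}

\subsection{Proof of the Main Theorem}\label{sec:mainproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take the outer code and the constant $\gamma$ given by Fact~\ref{fact:SS} for
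$\delta$, and let $\xi=\min\{\frac{\gamma}{2},\frac1{2T}\}$. Use the layered
degree distribution with $\sigma=p$ and $f=2^{-b}$. Choose $b$ so large that
Lemma~\ref{lem:layers} applies and $b2^{-b}/\alpha$ is within $\delta$ of the
limit in Lemma~\ref{lem:layerrate}.

Since $r_0=p$, equation \eqref{eq:telescope} gives
$h(r_2)\le h(p)+2\delta D(p)/\ln2\le h(p)+3\delta D(p)$. Each of the factors
$(1+\delta)^{-1}$ and $R_{\rm out}$ lowers the bound on the rate by at most
$\delta$. By \eqref{eq:rate},
\[
R\ge1-\delta^4-h(r_2)-3\delta\ge C(p)-(4+3D(p))\delta=C(p)-\epsilon .
\]

Now fix a message and $p'\le p$. Every layer is a union of sections, so
exactly a fraction $f$ of its entries equal $1$. By Lemmas~\ref{lem:layers}
and~\ref{lem:conc}, at most $2\xi fK$ estimates are wrong after $T$
iterations, except with probability $e^{-cM}$. There are $fK$ sections, and a
section with no wrong estimate reports the correct block of $b$ bits. The
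fraction of wrong outer bits is therefore at most $2\xi\le\gamma$, and bit
flipping corrects all of them.

The degrees, the section size, and $T$ are independent of $M$. Hence decoding
takes linear time.
\end{IEEEproof}

\subsection{Linear Codes}\label{sec:linearproof}

With $\sigma=0$, the same degree distributions give the high-rate conclusion
of \cite{JPN} for ordinary LDPC codes and unweighted algorithm B.

\begin{cor}
For every $\epsilon>0$ and all sufficiently small $p$, there is a
check-regular LDPC ensemble that succeeds at $p$ under algorithm B and is
$\epsilon$-redundancy achieving.
\end{cor}
\begin{IEEEproof}
Use Definition~\ref{def:layers} with $(f,\sigma)=(p,0)$. Since $r_2\to0$ as
$\delta\to0$, we can fix $\delta$ so that the bound in
Lemma~\ref{lem:layerrate} exceeds $1-\epsilon$. For small $p$, we then have
$h(p)/\alpha\ge p\log_2(1/p)/\alpha\ge1-\epsilon$. The ensemble succeeds by
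the second part of Lemma~\ref{lem:layers}.
\end{IEEEproof}

The weighted rule gives the finer estimate of Theorem~\ref{thm:linear}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
The upper bound follows from Lemmas~\ref{lem:upper} and~\ref{lem:S}.

For the lower bounds, consider an ensemble that succeeds at $p$, and put
$\kappa=p(1-p)/(2\ln2)$. If $jp\le\frac1{10}$, then
$(1+\frac1j)h(q_j(p))\le2h(\frac1{10})<1$. Otherwise,
$(1+\frac1j)h(q_j(p))\le1+10p$. Thus, \eqref{eq:area} gives
\[
\alpha\ge\frac{h(p)+\kappa}{1+10p}=h(p)+\frac{p}{2\ln2}-o(p).
\]

Finally, fix $p\in(0,\frac12)$. Only finitely many $j$ satisfy
$1/j>\kappa/2$, and $h(q_{j+1}(p))<1$ for each of them. Hence there is a
finite $c_p\ge0$, depending only on $p$, such that
\[
\frac1j\le\frac\kappa2+c_p\big(1-h(q_{j+1}(p))\big)\qquad\text{for all }j\ge1.
\]
Insert this and $h(q_j(p))\le1$ into \eqref{eq:area}, and apply
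\eqref{eq:gallager}. The result is
\[
h(p)+\kappa\le\alpha(1+\kappa/2)+c_p\big(\alpha-h(p)\big).
\]
Since $h(p)\le1$, we obtain $\alpha-h(p)\ge\kappa/(2+\kappa+2c_p)$. This
bound does not depend on the ensemble, so $\Delta(p)>0$.
\end{IEEEproof}

\section{Comparison with BCH Component Codes}\label{sec:bch}

We recall the spatially-coupled GLDPC ensemble of \cite{JPN}. It has $L$
positions with $Nn/2$ degree-two bits each, and $L+w-1$ positions with $N$
constraints each. Every constraint is a copy of one $(n,k)$ code. The design
rate is given by
\begin{equation}
1-R=\frac{2(n-k)}{n}\cdot\frac{L+w-1}{L}.\label{eq:scrate}
\end{equation}
To form its message to a bit, a constraint applies bounded-distance decoding
of radius $t$ to the channel value of that bit and the $n-1$ other incoming
messages. It returns the channel value if decoding fails. The bit forwards
the result to its other constraint.

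Let $\phi(x;p)$ be the probability that this message is wrong when the other
inputs are independently wrong with probability $x$. As $N\to\infty$, the
error probabilities obey \cite{JPN}
\begin{equation}
x_i^{(\ell+1)}=\frac1w\sum_{a=0}^{w-1}
\phi\left(\frac1w\sum_{a'=0}^{w-1}x_{i+a-a'}^{(\ell)};p\right),
\qquad1\le i\le L,\label{eq:scde}
\end{equation}
with $x_i^{(0)}=p$ in this range and $x_i^{(\ell)}=0$ outside it. The
\emph{ideal} decoder corrects up to $t$ errors and otherwise changes nothing.
It obeys the same recursion with $p\hat\phi(x)$ in place of $\phi(x;p)$,
where $\hat\phi(x)=\Pr(\Bi(n-1,x)\ge t)$.

A miscorrection sometimes repairs a wrong bit, so a converse for the ideal
decoder does not apply directly to the actual one. The next lemma controls
this effect uniformly in $n$ and $t$.

\begin{lem}\label{lem:mis}
Let $d_{\min}\ge2t+1$ and $\eta=\sqrt{t/(n-t)}$. For $x\in[0,\frac12]$,
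\[
(1-\eta)\,p\,\hat\phi(x)\le\phi(x;p)\le p+\eta .
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:mis}.
\end{IEEEproof}

The proof of Theorem~\ref{thm:bch} also counts the errors that a constraint
can remove. Counts of this kind are used for decoders without miscorrection
in \cite{JPN,Hager}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bch}]
If $t/n>h(p)$, then \eqref{eq:scrate} gives $1-R>2h(p)$, and the claim holds
for small $p$. Assume that $t/n\le h(p)$. Then $\eta=O(\sqrt{h(p)})$, so
$p+\eta\le\frac12$ for small $p$. By Lemma~\ref{lem:mis}, the iterates
\eqref{eq:scde} stay in $[0,\frac12]$. Since $\hat\phi$ is increasing, they
dominate the iterates of the ideal decoder at $p'=(1-\eta)p$. The latter
therefore converge to zero.

Run the ideal decoder on the BSC$(p')$. Say that a constraint \emph{corrects}
a wrongly received bit when it sends that bit the right value. Charge each
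corrected bit to a constraint that corrects it earliest. Consider the first
iteration in which a given constraint corrects some bit. At most $t-1$ of its
other inputs are then wrong, and its remaining wrongly received bits have
already been corrected elsewhere. Hence at most $t$ bits are ever charged to
it. None are charged if all its bits are received correctly, which has
probability at least $(1-p)^n$.

A wrongly received bit that has not been corrected sends wrong messages.
Thus, the expected fraction of such bits vanishes as $N\to\infty$ and then
$\ell\to\infty$. Comparing the expected numbers of errors and charges gives
\[
\frac{p'nL}{2}\le(L+w-1)\,t\,\big(1-(1-p)^n\big).
\]
By \eqref{eq:bchparam} and \eqref{eq:scrate},
\begin{equation}
1-R\ge(1-\eta)\,p\,Q,\qquad
Q\triangleq\frac{\log_2(n+1)}{1-(1-p)^n}.\label{eq:Q}
\end{equation}

Write $\Lambda=\ln(1/p)$. We claim that, for small $p$ and every $n$,
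\begin{equation}
Q\ge\log_2(1/p)+\log_2\ln\Lambda-2.\label{eq:Qbound}
\end{equation}
There are three cases.
\begin{itemize}
\item If $np\ge\frac14\ln\Lambda$, then \eqref{eq:Qbound} follows from
$Q\ge\log_2n$.
\item If $\frac12\le np<\frac14\ln\Lambda$, then
$(1-p)^n\ge e^{-2np}\ge\Lambda^{-1/2}$. Hence
$Q\ge(\log_2(1/p)-1)(1+\Lambda^{-1/2})$.
\item If $np<\frac12$, then
$Q\ge\log_2(n+1)/(np)\ge2\log_2(1/(2p))$, because $\log_2(n+1)/n$ is
decreasing.
\end{itemize}
The last two bounds exceed the right side of \eqref{eq:Qbound} for small $p$.
Finally, $\eta\log_2(1/p)\to0$, $h(p)\le p\log_2(e/p)$, and $2+\log_2e<4$.
The theorem follows from \eqref{eq:Q} and \eqref{eq:Qbound}.
\end{IEEEproof}

\begin{rem}
The separation between Theorems~\ref{thm:linear} and~\ref{thm:bch} is
asymptotic. For $n=1023$ and $t=4$, the threshold $p=7.693/1023$ reported in
\cite{JPN} corresponds to a gap of about $2p$. Our results do not suggest
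replacing BCH components at such parameters.
\end{rem}

\section{Conclusion}

One-bit messages suffice to achieve the capacity of the BSC at every rate.
The reason is that a hard decision about a sparse variable loses only a small
fraction of its entropy. In a linear code, this sparsity comes from the
channel and is present only at high rates. A sparse-input code supplies it at
the encoder. For standard LDPC ensembles, the gap to capacity is always
positive and is of order $p$ at high rates. We have not determined the best
constant in this estimate. We also leave open whether linear ensembles with
punctured nodes or several edge types can close the gap at a fixed $p$.

\appendices

\section{Proof of Lemma~\ref{lem:S}}\label{app:S}

\begin{IEEEproof}
The function
\[
\Psi(z)\triangleq\int_0^\infty
\left(1-\frac{\cosh((z-\frac12)y)}{\cosh(y/2)}\right)\frac{\dd y}{2\sinh y}
\]
is analytic for $-1<\operatorname{Re}z<2$, and
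$\Psi(\frac12+i\omega)=\psi(\omega)$. Since $pe^{\theta/2}=\sqrt{p(1-p)}$,
\begin{equation}
S(p)=\frac{p}{2\pi i}\int_{\operatorname{Re}z=1/2}
\frac{e^{z\theta}\dd z}{z(1-z)\Psi(z)}.\label{eq:contour}
\end{equation}

We first locate the zeros of $\Psi$. Let $z=s+i\omega$ with
$|s|\le\frac12$, and put $r_s(y)=\cosh((s-\frac12)y)/\cosh(y/2)$. Then
\[
\operatorname{Re}\Psi(z)=\int_0^\infty\frac{1-r_s(y)}{2\sinh y}\dd y
+\int_0^\infty\frac{r_s(y)(1-\cos\omega y)}{2\sinh y}\dd y .
\]
For $0\le s\le\frac12$, both terms are nonnegative, and both vanish only at
$z=0$. For $|s|\le\frac12$, the first term is bounded. The second is at least
a positive constant times $\int_0^1(1-\cos\omega y)y^{-1}\dd y$, which tends
to infinity with $|\omega|$. Thus, $|\Psi|\to\infty$ uniformly in the strip,
and $\Psi$ has finitely many zeros there. Choose $a\in(0,\frac12)$ so that
$0$ is the only zero with $-a\le s\le\frac12$.

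Next, the ratio in the definition of $\Psi$ equals
$\cosh zy-\tanh(y/2)\sinh zy$. Hence
$\Psi(z)=c_1z-\frac12c_2z^2+O(z^3)$, where
\[
c_1=\int_0^\infty\frac{y\dd y}{4\cosh^2(y/2)}=\ln2,\qquad
c_2=\int_0^\infty\frac{y^2\dd y}{2\sinh y}
=\sum_{k\text{ odd}}\frac2{k^3}=\frac{7\zeta(3)}4 .
\]
Move the contour in \eqref{eq:contour} to $\operatorname{Re}z=-a$. The
integral along the new line is $O(e^{-a\theta})$, and the only pole crossed
is the double pole at $0$. Its residue gives
\[
S(p)=\frac{p}{c_1}\left(\theta+1+\frac{c_2}{2c_1}\right)+O(p^{1+a}).
\]
The lemma follows because $h(p)=p(\theta+1)/\ln2+O(p^2)$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:onestep}}\label{app:onestep}

\begin{IEEEproof}
Let $a=|1-2v|$ and $u=(1-2q)^2$. We use the expansions
\[
H(q)=\ln2-\sum_{k\ge1}\frac{u^k}{2k(2k-1)},\qquad
D(q)=\sum_{k\ge1}\frac{2u^k}{2k-1}.
\]
The channel output equals $1$ with a probability $r$ that satisfies
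$(1-2r)^2=a^2u$. The expected decrease of $H$ is the mutual information
$H(r)-H(q)$. By Bayes' rule, the posterior $v'$ satisfies
\[
\mathbb E\,[v'(1-v')]=v(1-v)\frac{q(1-q)}{r(1-r)}
=\frac{1-a^2}4\cdot\frac{1-u}{1-a^2u}.
\]
Consequently, with $0^0=1$,
\[
F(v)-F_q(v)=\sum_{k\ge1}u^k
\left(\frac{1-a^{2k}}{2k(2k-1)}+\frac{(1-a^2)^2a^{2k-2}}{8}\right).
\]
Since $\min\{v,1-v\}=(1-a)/2$, the coefficient of $u^k$ in
\begin{equation}
\min\{v,1-v\}D(q)-F(v)+F_q(v)\label{eq:series}
\end{equation}
is
\[
\frac{a^{2k}-1+2k(1-a)}{2k(2k-1)}-\frac{(1-a^2)^2a^{2k-2}}8 .
\]
By Taylor's theorem for $y^{2k}$ about $y=1$, the first fraction is at least
$\frac12(1-a)^2a^{2k-2}$. As $(1+a)^2\le4$, every coefficient is nonnegative.
Thus, \eqref{eq:series} is nondecreasing in $u$, so its value at $q$ is at
least its value at $q'$. This is the stated inequality.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:mis}}\label{app:mis}

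\begin{IEEEproof}
The case $x=0$ is immediate, so let $x>0$. Assume that the zero codeword is
sent, and fix the coordinate whose message is being formed. Let
$\bm u\in\{0,1\}^{n-1}$ be the vector of the other inputs, with independent
Bernoulli$(x)$ entries. For $e\in\{0,1\}$, let $\mathcal D_e$ consist of the
nonzero codewords with value $e$ in the fixed coordinate, with that
coordinate deleted. The words of $\mathcal D_e$ have weight at least $2t$ and
pairwise distance at least $2t+1$. Let $\mathcal U_e$ be the set of words
within distance $t-1$ of $\mathcal D_e$.

A wrong channel value is changed exactly when $\bm u$ has weight at most
$t-1$ or lies in $\mathcal U_0$. A correct channel value is changed exactly
when $\bm u\in\mathcal U_1$. Therefore,
\[
\phi(x;p)=p\big(\hat\phi(x)-\Pr(\mathcal U_0)\big)+(1-p)\Pr(\mathcal U_1),
\]
and it suffices to prove that $\Pr(\mathcal U_e)\le\eta\hat\phi(x)$.

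Let $\bm u$ be within distance $t-1$ of $\bm c\in\mathcal D_e$. These words
agree in at least $n-t$ positions, and both equal $1$ in at least $t+1$
positions. Call a word a \emph{successor} of $\bm u$ if it is obtained by
flipping one position of agreement. Flipping a $1$ multiplies the probability
of a word by $r=(1-x)/x\ge1$, and flipping a $0$ multiplies it by $1/r$. The
successors of $\bm u$ thus have total probability at least
\[
\Pr(\bm u)\max\left\{tr,\frac{n-t}{r}\right\}\ge\Pr(\bm u)\sqrt{t(n-t)}.
\]
Every successor is within distance $t$ of $\bm c$. Hence it has weight at
least $t$, it determines $\bm c$, and it is a successor of at most $t$ words.
Summing over $\bm u\in\mathcal U_e$ gives
$\Pr(\mathcal U_e)\sqrt{t(n-t)}\le t\,\hat\phi(x)$, as required.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``A mathematical theory of communication,''
\emph{Bell Syst. Tech. J.}, vol.~27, 1948.

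\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Spatially coupled
ensembles universally achieve capacity under belief propagation,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{Kasai} K.~Kasai, ``Spatially coupled MacKay--Neal codes achieve
capacity on BMS channels at fixed degrees,'' arXiv:2609.15526, 2026.

\bibitem{Gallager} R.~G. Gallager, \emph{Low-Density Parity-Check Codes}.
MIT Press, 1963.

\bibitem{LMSS} M.~G. Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~A.
Spielman, ``Improved low-density parity-check codes using irregular graphs,''
\emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{AK} M.~Ardakani and F.~R. Kschischang, ``Properties of optimum
binary message-passing decoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~51,
2005.

\bibitem{LPK} G.~Lechner, T.~Pedersen, and G.~Kramer, ``Analysis and design
of binary message-passing decoders,'' \emph{IEEE Trans. Commun.}, vol.~60,
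2012; arXiv:1004.4020.

\bibitem{JPN} Y.-Y. Jian, H.~D. Pfister, and K.~R. Narayanan, ``Approaching
capacity at high rates with iterative hard-decision decoding,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, 2017; arXiv:1202.6095.

\bibitem{Hager} C.~H\"ager, H.~D. Pfister, A.~Graell i Amat, and
F.~Br\"annstr\"om, ``Density evolution for deterministic generalized product
codes on the binary erasure channel at high rates,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, 2017; arXiv:1512.00433.

\bibitem{ZTK} L.~M. Zhang, D.~Truhachev, and F.~R. Kschischang, ``Spatially
coupled split-component codes with iterative algebraic decoding,''
\emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{Forney} G.~D. Forney, Jr., \emph{Concatenated Codes}. MIT Press,
1966.

\bibitem{BZ} A.~Barg and G.~Z\'emor, ``Error exponents of expander codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\bibitem{MacKay} D.~J.~C. MacKay, ``Good error-correcting codes based on very
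sparse matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.

\bibitem{JB} A.~Joseph and A.~R. Barron, ``Fast sparse superposition codes
have exponentially small error probability for $R<\mathcal C$,''
arXiv:1207.2406, 2012.

\bibitem{BDM} J.~Barbier, M.~Dia, and N.~Macris, ``Universal sparse
superposition codes with spatial coupling and GAMP decoding,''
arXiv:1707.04203, 2017.

\bibitem{Cover} T.~M. Cover, ``Broadcast channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~18, 1972.

\bibitem{Verdu} S.~Verd\'u, ``On channel capacity per unit cost,''
\emph{IEEE Trans. Inf. Theory}, vol.~36, 1990.

\bibitem{CO} A.~Coja-Oghlan, M.~Hahn-Klimroth, L.~Hintze, D.~Kaaser,
L.~Krieg, M.~Rolvien, and O.~Scheftelowitsch, ``Noisy group testing via
spatial coupling,'' arXiv:2402.02895, 2024.

\bibitem{AKtB} A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic
information transfer functions: Model and erasure channel properties,''
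\emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{SS} M.~Sipser and D.~A. Spielman, ``Expander codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.

\bibitem{RU} T.~J. Richardson and R.~L. Urbanke, ``The capacity of
low-density parity-check codes under message-passing decoding,''
\emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

\end{thebibliography}

\end{document}
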